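\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper, total={5.5in,8.5in}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{observation}[equation]{Observation}
\setlist[enumerate]{label=(\arabic*), leftmargin=*}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Alg}{\mathrm{Alg}^{\mathrm{cpl}}}
\newcommand{\AAlg}{\mathbf{Alg}^{\mathrm{cpl}}}
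\newcommand{\cLie}{\mathbf{cLie}}
\newcommand{\FMP}{\mathbf{FMP}}
\newcommand{\Art}{\mathbf{Art}}
\newcommand{\Aft}{\mathbf{Aft}}
\newcommand{\CAlg}{\mathbf{CAlg}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\rt}{\longrightarrow}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\title{Deformation problems are curved Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that formal moduli problems over a complete local Noetherian ring, of any characteristic and without a base point, are equivalent to curved partition $L_\infty$-algebras that are linear over that ring. In particular, such a problem over the Witt vectors is governed by one Maurer--Cartan equation with Witt vector coefficients. The theorem holds over more general adic bases, and we deduce that spectral Lie algebroids on a smooth affine scheme are curved Lie algebras in every characteristic.
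\end{abstract}

\tableofcontents

\section{Introduction}

By the theorem of Lurie and Pridham \cite{Lur11,Pri10}, a deformation problem over a field of characteristic zero amounts to a dg-Lie algebra, and its solutions are the Maurer--Cartan elements. The zero element is always a solution, and corresponds to the trivial deformation. Many problems have no trivial deformation. The basic example is that of lifting an object from a perfect field $k$ of characteristic $p$ to the Witt vectors $W(k)$, which may be impossible \cite{Ser61}.

The Lie-theoretic way to lose the zero solution is to add a constant term, the \emph{curvature}, to the Maurer--Cartan equation. In characteristic zero this has been used by Costello to describe families of formal stacks \cite{Cos11}, and by Felten in logarithmic deformation theory \cite{Fel23}. Calaque, Campos and Nuiten \cite{CCN21} constructed an $\infty$-category of filtered curved Lie algebras. They showed that the Lie algebroids over a smooth algebra $A$ of characteristic zero are certain curved Lie algebras over the de Rham algebra of $A$. The geometric reason is that the formal leaf space of a Lie algebroid lies over the de Rham stack, but need not admit a section.

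Outside characteristic zero, Lie algebras have to be replaced by the \emph{partition} Lie algebras of Brantner and Mathew \cite{BM19}. These authors also classify formal moduli problems over $W(k)$, as algebras over an abstract monad on complexes of $k$-vector spaces. Descriptions by chain complexes with operations are known for pointed problems \cite{BCN21,LGRL23}, and the extension to mixed characteristic is left open in \cite{LGRL23}. What has been missing is a Lie-theoretic object that is linear over $W(k)$ and whose Maurer--Cartan elements are the lifts. Our main result provides it.

We say that a Noetherian ring $\Lambda$ with an ideal $I$ is an \emph{admissible pair} if $A=\Lambda/I$ is regular of finite dimension and each $I^n/I^{n+1}$ is a projective $A$-module. For instance, any Noetherian local ring with its maximal ideal is admissible. By a \emph{curved Lie algebra} over $\Lambda$ we mean a complete projective graded $\Lambda$-module $\g$ with multilinear operations indexed by the cells of the Barratt--Eccles operad, among them a curvature $\theta\in I\g$ (Definition \ref{def:curved}).

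\begin{introtheorem}[See Theorem \ref{thm:main}]\label{intro:main}
Let $(\Lambda,I)$ be an admissible pair. Taking Maurer--Cartan spaces is an equivalence of $\infty$-categories
\[
\Psi\colon \cLie_\Lambda\rt \FMP_\Lambda
\]
from curved Lie algebras over $\Lambda$ to formal moduli problems on Artinian $\mathbb{E}_\infty$-$\Lambda$-algebras with residue ring $A$. The tangent complex of $\Psi(\g)$ is $\g/I\g$.
\end{introtheorem}

No finiteness or boundedness is assumed on either side. Over a local ring the theorem has the following concrete form.

\begin{introtheorem}[See Section \ref{sec:applications}]\label{intro:local}
Let $(\Lambda,\mathfrak m)$ be a complete local Noetherian ring and $Y$ a formal moduli problem over $\Lambda$. Then $Y$ is governed by a curved Lie algebra $\g$ over $\Lambda$ such that $\g/\mathfrak m\g$ is the tangent cohomology of $Y$, and $\g$ is unique up to $\infty$-isomorphism. For an ordinary Artinian local $\Lambda$-algebra $C$ with the same residue field, $\pi_0Y(C)$ is the set of gauge classes of solutions of
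\[
\theta+\ell_1(x)+\ell_2(x,x)+\ell_3(x,x,x)+\dots=0,\qquad x\in \g^0\otimes_\Lambda\mathfrak m_C .
\]
The curvature can be removed if and only if $Y$ has a formal point over $\Lambda$.
\end{introtheorem}

Residue rings other than fields are needed for the application to Lie algebroids. Let $A$ be smooth over a regular ring $k$. Following the point of view of \cite{GR17}, we call a formal moduli problem under $\Spec(A)$, defined on $\mathbb{E}_\infty$-$k$-algebras, a \emph{spectral Lie algebroid}. Over a field of characteristic zero these are the dg-Lie algebroids \cite{Nui19}. In general the role of the de Rham algebra is played by the \v{C}ech--Alexander algebra $A^{\otimes\bullet+1}$, completed along the diagonal.

\begin{introtheorem}[See Theorem \ref{thm:algebroids}]\label{intro:algebroids}
Let $k$ be a regular Noetherian ring of finite dimension and $A$ a smooth $k$-algebra. There is an equivalence of $\infty$-categories
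\[
\mathrm{Spectral\ Lie\ algebroids}(A/k)\ \simeq\ \lim_{[n]\in\Delta}\ \cLie_{A^{\otimes n+1}} .
\]
\end{introtheorem}

This is a counterpart, in all characteristics, of the main theorem of \cite{CCN21} for smooth algebras.

Let us say which parts of this picture were known. For $\Lambda$ local of residue characteristic zero, Theorem \ref{intro:main} is in essence Pridham's description of deformation problems by pro-Artinian dg-algebras, which builds on Hinich \cite{Hin01}. In general Pridham uses simplicial-cosimplicial commutative algebras \cite{Pri10}. For $\Lambda$ a field there is no curvature, and the theorem is a form of the results of \cite{BM19,BCN21,LGRL23}; we do not use these. Over a field, operations of the kind we consider, including the curvature, appear in the curved absolute partition $L_\infty$-algebras of Roca i Lucio \cite{RL23}. Partition Lie algebroids over animated rings are defined by a monad and integrated in \cite{BMN25}, and are related to filtered algebras in \cite{Fu24}. Our proof borrows three ideas: detecting equivalences on an associated graded \cite{CCN21}, filtering by powers of the augmentation ideal \cite{BM19}, and resolving by smooth hypercovers \cite{Lur11,Pri10}.

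The results have two limitations. They concern $\mathbb{E}_\infty$ test algebras, and we prove nothing about the animated variant. They also require the residue ring $A$ to be regular.

\subsection*{Outline and main results}

The $\infty$-category of \cite{CCN21} is studied there by splitting filtrations. This is impossible for the $p$-adic filtration of $W(k)$, so we work with Chevalley--Eilenberg algebras throughout.

\medskip
$\rhd$ In \textbf{Section \ref{sec:algebras}} we set up a homotopy theory of complete filtered topological algebras over the Barratt--Eccles operad. It has all limits, and its mapping spaces are computable.

\medskip
$\rhd$ In \textbf{Section \ref{sec:curved}} we define curved Lie algebras. We show that a complete algebra is equivalent to a Chevalley--Eilenberg algebra exactly when its associated graded is freely generated in weight one (Proposition \ref{prop:recognition}). This condition is stable under sifted limits, which gives curved Lie algebras the colimits that we need.

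\medskip
$\rhd$ \textbf{Section \ref{sec:equivalence}} contains the proof of Theorem \ref{intro:main}. The main point is that Maurer--Cartan spaces preserve fibre products of Noetherian $\mathbb{E}_\infty$-algebras, although the adic filtration does not (Proposition \ref{prop:pullbacks}). We prove this by resolving a Rees algebra and then changing the weights of the generators.

\medskip
$\rhd$ In \textbf{Section \ref{sec:algebroids}} the same proposition gives descent along the \v{C}ech--Alexander algebra, and hence Theorem \ref{intro:algebroids}. \textbf{Section \ref{sec:applications}} treats local bases.

\subsection*{Notations and conventions}

Differentials have degree $1$. We fix an admissible pair $(\Lambda,I)$, put $A=\Lambda/I$, filter $\Lambda$ by the powers of $I$ and write $\widehat\Lambda$ for its completion. Since $A$ has finite global dimension, an acyclic complex of projective $A$-modules is contractible. Thus quasi-isomorphisms between complexes of projectives are homotopy equivalences, and these complexes model the derived $\infty$-category $\Mod_A$. Names of $\infty$-categories are in bold, and localizations of large categories are formed in a larger universe.

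We write $\E$ for the unital Barratt--Eccles operad over $\mathbb Z$ \cite{BF04}. Thus $\E(0)=\E(1)=\mathbb Z$, and $\E(r)$ is a resolution of $\mathbb Z$ by finitely generated free $\Sigma_r$-modules. Commutative dg-algebras are $\E$-algebras, a tensor product of $\E$-algebras is an $\E$-algebra, and the normalized cochains $N^*(K)$ of a simplicial set form a natural $\E$-algebra. Over a commutative ring, $\E$-algebras have a model structure whose fibrations are the surjections, and it presents the $\infty$-category $\CAlg$ of $\mathbb{E}_\infty$-algebras \cite{BF04,Hin15}.

\section{Complete algebras over the Barratt--Eccles operad}\label{sec:algebras}

This section describes the category in which Chevalley--Eilenberg algebras will live. Topologies are needed because we allow tangent complexes of infinite rank.

\subsection{Recollections on duals and divided powers}

For a complex $E$ of projective $A$-modules, let $E^\vee$ be its dual, with the topology of pointwise convergence in each degree. Continuous maps $E^\vee\to E'^\vee$ are exactly the duals of maps $E'\to E$. A \emph{null family} in a topological module is a family of which all but finitely many members lie in any given neighbourhood of zero. We put
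\[
\Gamma_r(E)=\E(r)^\vee\otimes_{\Sigma_r}E^{\otimes r},
\]
which is again a complex of projectives. The complex $\E(r)^\vee$ is unbounded on the right, so the next lemma needs an argument (compare \cite{BCN21}).

\begin{lemma}\label{lem:gamma}
The functor $\Gamma_r$ preserves quasi-isomorphisms. The induced endofunctor of $\Mod_A$ preserves filtered colimits and geometric realizations.
\end{lemma}
\begin{proof}
We use the following remark. Let $G$ be a finite group, $M$ the total complex of a \emph{finite} exact sequence of complexes of $A[G]$-modules, and $P$ any complex of projective $A[G]$-modules. Then $P\otimes_{A[G]}M$ is acyclic, since it is again the total complex of a finite exact sequence.

By the mapping cylinder, for the first claim it is enough to treat an inclusion $E\to E\oplus K$ with $K$ contractible. Such a $K$ is a retract of a sum of shifted cones of $\mathrm{id}_A$. Passing to retracts and filtered unions, we may assume that $K$ is bounded. The summand of $\Gamma_r(E\oplus K)$ with $j\geq1$ factors $K$ is
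\[
\big(\E(r)^\vee\otimes_{\Sigma_{r-j}}E^{\otimes r-j}\big)\otimes_{A[\Sigma_j]}K^{\otimes j},
\]
which is acyclic by the remark.

The functor $\Gamma_r$ commutes with strict filtered colimits. Applying this to projectively cofibrant diagrams gives the claim on filtered colimits. Let now $E_\bullet$ be a simplicial complex of projectives. The equivariant shuffle map $|E_\bullet|^{\otimes r}\to|E_\bullet^{\otimes r}|$ between normalized total complexes induces a natural map $\Gamma_r|E_\bullet|\to|\Gamma_rE_\bullet|$. If $E_\bullet$ is equal to one of its skeleta, the cone of the shuffle map is the total complex of a finite exact sequence, by the Eilenberg--Zilber theorem. The natural map is then a quasi-isomorphism. The general case follows by taking the union of the skeleta.
\end{proof}

\subsection{The category of complete algebras}

\begin{definition}\label{def:complete}
A \emph{complete algebra} is an $\E$-algebra $X$ over $\Lambda$, with a linear topology in each degree and a filtration $X=F^0X\supseteq F^1X\supseteq\cdots$ by closed subcomplexes, such that:
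\begin{enumerate}
\item the operations add filtration weights, and the unit induces an isomorphism $A\cong\Gr^0X$;
\item $X$ is the topological limit of its \emph{finite quotients} $X/J$, where $J$ is an open dg-ideal containing some $F^nX$ and $X/J$ is a finitely generated $\Lambda$-module;
\item each $\Gr^nX$ is of the form $C_n(X)^\vee$ for a complex $C_n(X)$ of projective $A$-modules, and null families in $\Gr^nX$ lift to null families in $F^nX$.
\end{enumerate}
Complete algebras and continuous filtered algebra maps form a category $\Alg_\Lambda$. A map $X\to X'$ is a \emph{weak equivalence} if every $C_n(X')\to C_n(X)$ is a quasi-isomorphism. It is a \emph{fibration} if these maps are degreewise split injective.
\end{definition}

By (1) we have $I\cdot F^nX\subseteq F^{n+1}X$. By (2), every series $\sum x_n$ with $x_n\in F^nX$ converges, so that the filtration is complete. In particular, weak equivalences are quasi-isomorphisms. The terminal object is $A$. For a finite simplicial set $K$ we put
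\[
X^K=\big(X\otimes N^*(K)\big)\times_{A\otimes N^*(K)}A .
\]
This is a complete algebra, with $F^n(X^K)=F^nX\otimes N^*(K)$ for $n\geq1$.

\begin{proposition}\label{prop:limits}
The category $\Alg_\Lambda$ is a category of fibrant objects. Its localization $\AAlg_\Lambda$ at the weak equivalences has all small limits, and for $n\geq 1$ the functor $C_n$ sends them to colimits in $\Mod_A$.
\end{proposition}
\begin{proof}
Let $p\colon X\to X'$ be a fibration. We first show that null families in $F^nX'$ lift to null families in $F^nX$. Lift the leading terms, using a continuous linear section of $\Gr^np$ and condition (3). Then subtract and repeat in weight $n+1$. The resulting series converge. Their sums form a null family, because every neighbourhood of zero contains some $F^mX$.

It follows that for any map $X''\to X'$, the map
\[
\Gr^n(X\times_{X'}X'')\rt \Gr^nX\times_{\Gr^nX'}\Gr^nX''
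\]
is a continuous bijection, and that null families in its target lift to $F^n(X\times_{X'}X'')$. The target is a retract of a product of copies of $A$. Lifting the standard topological generators of this product gives a continuous inverse. Condition (2) passes to closed subalgebras of products because $\Lambda$ is Noetherian. Hence pullbacks of fibrations exist and $C_n$ sends them to pushouts, so that fibrations and trivial fibrations are stable under pullback. The algebras $X^{\Delta^1}$ are path objects.

Arbitrary products exist. They are the fibre products over $A$, and for $n\geq1$ the functor $C_n$ sends them to direct sums. So they preserve fibrations and trivial fibrations. The localization of a category of fibrant objects with this property has small limits, and its products and pullbacks are computed by products and by pullbacks along fibrations \cite[Sections 7.5--7.7]{Cis19}. This also gives the claim on $C_n$.
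\end{proof}

\subsection{Mapping spaces}

We call a complete algebra $R$ \emph{cofibrant} if maps out of $R$ lift along all trivial fibrations.

\begin{lemma}\label{lem:mapping}
If $R$ is cofibrant, then $\Hom(R,X^{\Delta^\bullet})$ is a Kan complex, naturally equivalent to the mapping space $\Map(R,X)$ in $\AAlg_\Lambda$.
\end{lemma}
\begin{proof}
Call a simplicial object $X_\bullet$ a resolution if it is Reedy fibrant and its structure maps are weak equivalences. The functor $H=\Hom(R,-)$ sends resolutions to Kan complexes, and Reedy trivial fibrations between them to trivial Kan fibrations. This uses only the lifting property, as in \cite[Section 5.4]{Hov99}. Resolutions have path objects $(X_\bullet)^{\Delta^1}$. By Ken Brown's lemma, $H$ therefore sends levelwise weak equivalences of resolutions to equivalences.

For a functor $G$ from $\Alg_\Lambda$ to spaces, put $(LG)(X)=|G(X^{\Delta^\bullet})|$ and let $\eta_G\colon G\to LG$ be the natural map. If $G$ inverts weak equivalences, then $\eta_G$ is an equivalence. By the previous paragraph $LH$ inverts weak equivalences, so $\eta_{LH}$ is an equivalence. So is $L(\eta_H)$, since $X^{\Delta^\bullet}\to (X^{\Delta^\bullet})^{\Delta^m}$ is a weak equivalence of resolutions for every $m$.

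Let $G$ invert weak equivalences. Restriction along $\eta_H$ gives a map
\[
\Map(LH,G)\rt\Map(H,G)=G(R),
\]
and $f\mapsto\eta_G^{-1}\circ Lf$ is a section of it. The composite in the other order is precomposition with the equivalence $\eta_{LH}^{-1}\circ L(\eta_H)$. Hence the restriction map is an equivalence. By the Yoneda lemma in $\AAlg_\Lambda$, the functor $LH$ is corepresented by $R$.
\end{proof}

\section{Curved Lie algebras over an adic ring}\label{sec:curved}

We now introduce curved Lie algebras and identify their $\infty$-category by a condition on associated graded algebras.

\subsection{Curved partition $L_\infty$-algebras}

A graded $\Lambda$-module $\g$ is \emph{complete projective} if in each degree it is a retract of the $I$-adic completion of a free module. Since idempotents lift, every graded projective $A$-module is of the form $\g/I\g$. The dual $V=\Hom_\Lambda(\g,\widehat\Lambda)$ is degreewise a retract of a product of copies of $\widehat\Lambda$. We write $V_A=(\g/I\g)^\vee$.

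A continuous linear map from a product of copies of $\widehat\Lambda$ to a complete algebra is the same as a null family. By condition (3), every continuous linear map $V_A\to\Gr^nX$ therefore lifts to a continuous linear map $V\to F^nX$. From now on all linear maps are continuous.

Let $\Free(V)$ be the completed free graded $\E$-algebra
\[
\Free(V)=\prod_{r\geq0}\E(r)\mathbin{\widehat\otimes}_{\Sigma_r}V^{\widehat\otimes r}
=\Hom_\Lambda\Big(\bigoplus_{r\geq0}\E(r)^\vee\otimes_{\Sigma_r}\g^{\otimes r},\ \widehat\Lambda\Big).
\]
Here invariants and coinvariants are identified, as $\Sigma_r$ acts freely. We filter $\Free(V)$ by giving both $I$ and $V$ weight one, so that
\begin{equation}\label{eq:gr}
\Gr^n\Free(V)=\bigoplus_{a+r=n}\Gr^a\Lambda\otimes_A\Gamma_r(\g/I\g)^\vee .
\end{equation}
A graded linear map $V\to F^1X$ extends uniquely to a continuous filtered map of graded algebras $\Free(V)\to X$. Indeed, in a finite quotient of $X$ only finitely many generators, arities and cells of $\E$ contribute.

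\begin{definition}\label{def:curved}
A \emph{curved partition $L_\infty$-algebra} over $\Lambda$, or \emph{curved Lie algebra} for short, is a complete projective graded module $\g$ together with a continuous differential $d$ on $\Free(V)$ that makes it a dg $\E$-algebra over $\Lambda$ and satisfies $dV\subseteq F^1$. We write $C^*(\g)=(\Free(V),d)$ and call it the \emph{Chevalley--Eilenberg algebra}.
\end{definition}

Such a $d$ is determined by its restriction to $V$. Any linear map $V\to F^1\Free(V)$ of degree one extends to a continuous derivation, because an element of $\E(r)^\vee$ has only finitely many partial decompositions. So a curved Lie algebra is given by operations of degree one
\[
\E(r)^\vee\otimes_{\Sigma_r}\g^{\otimes r}\rt\g,\qquad r\geq0,
\]
subject to the quadratic relations that express $d^2=0$. We write $\ell_r\colon\g^{\otimes r}\to\g$ for the operation dual to the identity permutation in $\E(r)^0=\mathbb Z[\Sigma_r]$. The \emph{curvature} is $\theta=\ell_0\in I\g^1$. The map $\ell_1$ squares to zero modulo $I$, and we call $T\g=(\g/I\g,\ell_1)$ the \emph{tangent complex}. Our grading is shifted so that Maurer--Cartan elements have degree $0$.

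\begin{lemma}\label{lem:cofibrant}
The algebra $C^*(\g)$ is a cofibrant complete algebra.
\end{lemma}
\begin{proof}
Conditions (1) and (3) follow from \eqref{eq:gr}. For (2), pass to a finitely generated quotient of $V$, and kill some $F^n$ and all cells of $\E$ above some dimension. This gives a basis of open graded ideals $J$ with finitely generated quotients. Then $J\cap d^{-1}J$ is an open dg-ideal containing $F^n$. Its quotient is finitely generated, since it embeds in the sum of $C^*(\g)/J$ and a shift of it.

Let $X\to X'$ be a trivial fibration with kernel $K=F^1(X\times_{X'}A)$, and let $f\colon C^*(\g)\to X'$ be a map. Lift $f$ on $V$ and extend, to get a map of graded algebras $\varphi\colon \Free(V)\to X$. The defect $e=d\varphi-\varphi d$ is a derivation along $\varphi$ with values in $K$, and $de+ed=0$.

Suppose that $e(V)\subseteq F^nK$, which holds for $n=1$. Then $e$ kills the scalars, and sends $IV$ and all terms of arity at least two to $F^{n+1}K$. So the leading term $\bar e$ is a cycle in $\Hom(V_A,\Gr^nK)$. This complex is contractible, so $\bar e$ is the boundary of some $\bar h$. Lift $\bar h$ to $h\colon V\to F^nK$ and replace $\varphi|_V$ by $\varphi|_V-h$. The new defect sends $V$ to $F^{n+1}K$. These corrections converge to a lift of $f$.
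\end{proof}

\begin{definition}
The \emph{Maurer--Cartan space} of $\g$ with coefficients in a complete algebra $X$ is the Kan complex
\[
\MC_\bullet(\g,X)=\Hom\big(C^*(\g),X^{\Delta^\bullet}\big).
\]
Its edges are called gauge equivalences. An \emph{$\infty$-morphism} $\g\rightsquigarrow\h$ is a map of complete algebras $C^*(\h)\to C^*(\g)$. The $\infty$-category $\cLie_\Lambda$ is the opposite of the full subcategory of $\AAlg_\Lambda$ on the objects equivalent to some $C^*(\g)$.
\end{definition}

By Lemma \ref{lem:mapping}, the space of maps from $\g$ to $\h$ in $\cLie_\Lambda$ is $\MC_\bullet(\h,C^*(\g))$, whose vertices are the $\infty$-morphisms.

\begin{observation}\label{obs:filtration}
The simplicial set $\MC_\bullet(\g,X)$ depends only on the topological algebra $X$ and the ideal $F^1X$. Indeed, a continuous algebra map that sends $V$ to $F^1$ is automatically filtered.
\end{observation}

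\subsection{Recognizing Chevalley--Eilenberg algebras}

\begin{construction}\label{cons:phi}
Let $X$ be a complete algebra. Let $V(X)$ be the cone of $\Gr^1\Lambda\to\Gr^1X$. It is the dual of a complex of projectives $T(X)$, the homotopy fibre of $C_1(X)\to(\Gr^1\Lambda)^\vee$.

Let $\Phi(X)$ be the weight-graded $\Gr\Lambda$-algebra given by formula \eqref{eq:gr}, with $T(X)$ in place of $\g/I\g$. It is free on $V(X)$, placed in weight one. There is a natural map of $\Gr\Lambda$-algebras
\[
\varepsilon\colon\Phi(X)\rt\Gr X,
\]
which is the identity on $\Gr^1X\subseteq V(X)$ and zero on the shifted copy of $\Gr^1\Lambda$. On generators, the differential of $\Phi(X)$ is the differential of the cone plus the projection $V(X)\to\Gr^1\Lambda$ of degree one, with the sign that makes $\varepsilon$ a chain map.

We say that $X$ is \emph{freely generated in weight one} if, in each weight, $\varepsilon$ is the dual of a quasi-isomorphism.
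\end{construction}

The ideals $\Gr^{\geq a}\Lambda\cdot\Phi(X)$ filter $\Phi(X)$ by subcomplexes. Hence the predual of its part of weight $n$ has a natural finite filtration with graded pieces
\begin{equation}\label{eq:pieces}
(\Gr^a\Lambda)^\vee\otimes_A\Gamma_r(T(X)),\qquad a+r=n .
\end{equation}
By Lemma \ref{lem:gamma}, being freely generated in weight one is invariant under weak equivalences.

\begin{proposition}\label{prop:recognition}
A complete algebra $X$ is equivalent to some $C^*(\g)$ if and only if it is freely generated in weight one. In that case $T\g\simeq T(X)$, and one can take for $T\g$ any complex of projectives quasi-isomorphic to $T(X)$.
\end{proposition}
\begin{proof}
If $X=C^*(\g)$, then the projection $V(X)\to V_A$ is the dual of a quasi-isomorphism $T\g\to T(X)$. On the pieces \eqref{eq:pieces}, the map $\varepsilon$ is induced by this quasi-isomorphism. So $X$ is freely generated in weight one.

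Conversely, let $X$ be freely generated in weight one, and choose a quasi-isomorphism $T(X)\to T'$ to a complex of projectives. Restricting the generators of $\Phi(X)$ along its dual gives a weight-graded dg-algebra $\Phi'$ and a map $\varepsilon\colon\Phi'\to\Gr X$, which is a homotopy equivalence in each weight. Choose a complete projective $\g$ with $\g/I\g=T'$ as graded modules, and put $R=\Free(V)$. Then $\Gr R=\Phi'$. Lift the differential of $\Phi'$ to a derivation $d$ of $R$, and lift $\varepsilon$ to a map of graded algebras $\varphi\colon R\to X$. We correct $d$ and $\varphi$ together.

Consider the derivations $\kappa=d^2$ and $e=d\varphi-\varphi d$. They satisfy
\[
d\kappa-\kappa d=0,\qquad de+ed=-\varphi\kappa .
\]
Suppose that $\kappa(V)\subseteq F^nR$ and $e(V)\subseteq F^nX$, which holds for $n=2$. Write $\partial$ for the differentials of the complexes $\Hom(V_A,\Gr^nR)$ and $\Hom(V_A,\Gr^nX)$. As in the proof of Lemma \ref{lem:cofibrant}, the leading terms satisfy $\partial\bar\kappa=0$ and $\partial\bar e=-\varepsilon\bar\kappa$. The map $\varepsilon$ induces a quasi-isomorphism between these two complexes. So there are $\bar\delta$ and $\bar h$ with
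\[
\bar\kappa+\partial\bar\delta=0,\qquad \bar e+\partial\bar h-\varepsilon\bar\delta=0 .
\]
Lift them to $\delta\colon V\to F^nR$ and $h\colon V\to F^nX$, and add these to $d|_V$ and $\varphi|_V$. Since $n\geq2$, this does not change $\Gr d$ or $\Gr\varphi$, and the terms that are not linear in $(\delta,h)$ lie in $F^{n+1}$. Hence the new $\kappa$ and $e$ send $V$ to $F^{n+1}$. In the limit $d^2=0$, and $\varphi\colon C^*(\g)\to X$ is a weak equivalence.
\end{proof}

\begin{corollary}\label{cor:sifted}
The $\infty$-category $\cLie_\Lambda$ has filtered colimits and geometric realizations. The functor $T\colon\cLie_\Lambda\to\Mod_A$ preserves them and is conservative.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:limits}, the functors $C_n$ and $T$ send cofiltered limits and totalizations in $\AAlg_\Lambda$ to colimits. By \eqref{eq:pieces} and Lemma \ref{lem:gamma}, so does the predual of each weight of $\Phi$. The objects for which $\varepsilon$ is an equivalence are therefore closed under these limits. A map between such objects that is an equivalence on $T$ is an equivalence on $\Phi$, hence on $\Gr$.
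\end{proof}

\begin{example}\label{ex:tangent}
Let $M$ be a bounded complex of finitely generated projective $A$-modules. Filter the trivial square-zero extension $A\oplus M$ by placing $M$ in weight one. The curvature and the operations of higher arity do not contribute to maps into it. So the $m$-simplices of $\MC_\bullet(\g,A\oplus M)$ are the cycles of degree zero in $T\g\otimes_AM\otimes N^*(\Delta^m)$, and
\[
\MC_\bullet(\g,A\oplus M)\simeq\Omega^\infty(T\g\otimes_AM).
\]
This equivalence is natural in $\g\in\cLie_\Lambda$ and in $M$. Indeed, it is obtained by applying the functor $T$ and restricting to the summand $M^\vee$ of $T(A\oplus M)$.
\end{example}

\section{The equivalence between curved Lie algebras and formal moduli problems}\label{sec:equivalence}

To prove Theorem \ref{intro:main} we have to evaluate Maurer--Cartan spaces on $\mathbb{E}_\infty$-algebras, which come with no filtration. We do this by completing a cellular resolution.

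\subsection{Formal moduli problems}

Let $B$ be a commutative ring with a map to $A$. The $\infty$-category $\Art_B$ of \emph{Artinian} algebras is the smallest full subcategory of $(\CAlg_B)_{/A}$ that contains $A$ and is closed under forming the pullbacks
\begin{equation}\label{eq:small}
C'=C\times_{A\oplus M[m]}A ,
\end{equation}
where $C$ is Artinian, $M$ is a finitely generated projective $A$-module and $m\geq1$. A \emph{formal moduli problem} is a functor $Y$ from $\Art_B$ to spaces such that $Y(A)\simeq\ast$ and $Y$ preserves these pullbacks. We write $\FMP_B$ for their $\infty$-category. If $B$ is a Noetherian local ring with residue field $A$, this is the usual notion.

The spaces $Y(A\oplus M[m])$, for $m\geq0$, form the \emph{tangent spectra} of $Y$. We use two results of Lurie, which hold in any deformation context \cite[Propositions 1.2.10 and 1.5.8]{Lur11}:
\begin{enumerate}[label=(\alph*)]
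\item A map of formal moduli problems is an equivalence if it is one on tangent spectra.
\item Every formal moduli problem is the objectwise geometric realization of a simplicial object whose terms are filtered colimits of the functors $\Spec(C)=\Map(C,-)$, with $C$ Artinian.
\end{enumerate}

\subsection{Cell algebras}

\begin{definition}
A \emph{cell algebra} is an $\E$-algebra $Q$ over $\Lambda$ that is free, as a graded algebra, on generators of degree $\leq0$, finitely many in each degree. Each generator has a weight $\geq1$. We filter $Q$ using these weights and giving $I$ weight one, and require the differential to preserve the filtration.
\end{definition}

A cell algebra is a cofibrant $\E$-algebra, and $Q/F^1Q=A$. Write $Q^{(1)}$ for the same algebra with all weights reset to one. It is again a cell algebra, with the same $F^1$. Its completion $\widehat Q^{(1)}$ is a Chevalley--Eilenberg algebra.

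Only finitely many generators contribute to any given degree of $Q$. So the two filtrations define the same topology in each degree. It follows that the completion $\widehat Q$ is a complete algebra, and that the filtered map $\widehat Q^{(1)}\to\widehat Q$ is an isomorphism of topological algebras. By Observation \ref{obs:filtration},
\begin{equation}\label{eq:reweight}
\MC_\bullet(\g,\widehat Q^{(1)})\cong\MC_\bullet(\g,\widehat Q).
\end{equation}

For a filtered algebra $P=F^0P$, let $P^\natural=\bigoplus_{n\in\mathbb Z}F^nP\cdot t^{-n}$ be its Rees algebra, where $F^nP=P$ for $n\leq0$. The ring $\Lambda^\natural$ is Noetherian. We say that an algebra over a Noetherian ring is \emph{almost of finite type} if its cohomology lies in degrees $\leq0$, its $H^0$ is a finitely generated algebra, and each $H^i$ is a finitely generated $H^0$-module. A connective $\mathbb{E}_\infty$-algebra built from finitely many cells in each degree is almost of finite type \cite[Proposition 7.2.4.31]{Lur17}.

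\begin{lemma}\label{lem:rees}
Let $P$ be a filtered $\E$-algebra over $\Lambda$ with $P/F^1P=A$. Suppose that $P^\natural$ is almost of finite type over $\Lambda^\natural$. Then there are a cell algebra $Q$ and a filtered map $Q\to P$ that is a quasi-isomorphism on every $F^n$.
\end{lemma}
\begin{proof}
We resolve $P^\natural$ by attaching homogeneous cells to $\Lambda^\natural$. Since $\Lambda\to A$ is onto, a class of weight $\leq0$ in $H^0(P^\natural)$ is the sum of an element of $\Lambda^\natural$ and a power of $t$ times a class of weight one. So $H^0(P^\natural)$ has finitely many algebra generators of weight $\geq1$. Let $G_0\to P^\natural$ be the map from the free algebra on cycles representing them.

Suppose that $G_j\to P^\natural$ is built from finitely many cells of weight $\geq1$, and that its cone has cohomology in degrees $\leq-j-1$. Then $H^{-j-1}$ of the cone is a finitely generated $H^0(G_j)$-module, as both algebras are almost of finite type and the map is onto on $H^0$. Modulo $t$, the map is an isomorphism in weights $\leq0$. So multiplication by $t$ on the cone is a quasi-isomorphism from weight $n+1$ to weight $n$, for all $n\leq0$. We can therefore choose homogeneous generators of $H^{-j-1}$ of weight $\geq1$. Attaching one cell of degree $-j-1$ for each of them gives $G_{j+1}$.

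The union of the $G_j$ is free over $\Lambda^\natural$ on homogeneous generators of weight $\geq1$, finitely many in each degree. It is thus the Rees algebra of a cell algebra $Q$, and $Q^\natural\to P^\natural$ is a quasi-isomorphism.
\end{proof}

Let $\Aft_\Lambda\subseteq(\CAlg_\Lambda)_{/A}$ be the full subcategory of algebras almost of finite type. It contains $\Art_\Lambda$. Attaching cells as above, without weights, gives each $D\in\Aft_\Lambda$ a model $Q$ that is a cell algebra with all weights equal to one. Here we subtract scalars from the generators of degree zero, so that they map to zero in $A$.

Let $U\colon\AAlg_\Lambda\to(\CAlg_\Lambda)_{/A}$ forget the filtration and the topology. Maps of complete algebras $\widehat Q\to X$ are the same as maps of $\E$-algebras $Q\to X$ over $A$. Moreover, $X^{\Delta^\bullet}$ is also a resolution in the model category of $\E$-algebras over $A$. So Lemma \ref{lem:mapping} gives
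\begin{equation}\label{eq:adjoint}
\Map(\widehat Q,X)\simeq\Map_{/A}(D,UX).
\end{equation}
Hence $D\mapsto\widehat D:=\widehat Q$ is a functor $\Aft_\Lambda\to\AAlg_\Lambda$, a partial left adjoint to $U$. We write $\widehat D=C^*(\g_D)$.

This functor does not preserve pullbacks. The next result shows that Maurer--Cartan spaces do not see the failure. Call a map of complete algebras an \emph{$\MC$-equivalence} if it becomes an equivalence under $U$ and under $\MC_\bullet(\g,-)$ for every $\g$.

\begin{proposition}\label{prop:pullbacks}\leavevmode
\begin{enumerate}
\item Let $N$ be a complete algebra in degrees $\leq0$ that is finitely generated as a $\Lambda$-module and has a finite filtration. Then the counit $\widehat{UN}\to N$ is an $\MC$-equivalence.
\item Let $D_1\to D_0\leftarrow D_2$ be maps in $\Aft_\Lambda$ that are surjective on $H^0$, with pullback $D$. Then $D\in\Aft_\Lambda$, and $\widehat D\to\widehat D_1\times_{\widehat D_0}\widehat D_2$ is an $\MC$-equivalence.
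\item If $C$ is Artinian, then the unit $C\to U\widehat C$ is an equivalence.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The Rees algebra $N^\natural$ is a finitely generated $\Lambda^\natural$-module. Lemma \ref{lem:rees} gives a cell algebra $Q$ that is a model of $UN$, and a weak equivalence $\widehat Q\to N$. The counit is the composite $\widehat Q^{(1)}\to\widehat Q\to N$. Now apply \eqref{eq:reweight}.

(2) Represent the diagram by maps $Q_1\to Q_0\leftarrow Q_2$ over $A$ of cell algebras with all weights equal to one. These maps are automatically filtered. Put
\[
P=Q_1\times_{Q_0}Q_0^{\Delta^1}\times_{Q_0}Q_2,\qquad
X=\widehat Q_1\times_{\widehat Q_0}\widehat Q_0^{\Delta^1}\times_{\widehat Q_0}\widehat Q_2 .
\]
Then $P$ is a model of $D$, the algebra $X$ is the pullback in $\AAlg_\Lambda$, and $\Gr P=\Gr X$.

We claim that $P^\natural$ is almost of finite type. Put $B_i=H^0(Q_i^\natural)$. The $\Lambda^\natural$-algebra $B_0$ is generated by its part of weight one, which is $H^0(F^1Q_0)=\ker(H^0D_0\to A)$. Hence both maps $B_i\to B_0$ are surjective. The algebra $B_1\times B_2$ is then a finite module over $B=B_1\times_{B_0}B_2$. By the Artin--Tate lemma, $B$ is a finitely generated $\Lambda^\natural$-algebra.

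Now $P^\natural$ is the homotopy pullback of the $Q_i^\natural$. The Mayer--Vietoris sequence shows that it has no positive cohomology, and that $H^0(P^\natural)$ is an extension of $B$ by a quotient of $H^{-1}(Q_0^\natural)$. So $H^0(P^\natural)$ is finitely generated. The same sequence shows that every $H^i(P^\natural)$ is a finite module over it. This proves the claim.

Lemma \ref{lem:rees} now gives $Q\to P$. The cell algebra $Q$ is a model of $D$, so $D\in\Aft_\Lambda$, and $\widehat Q\to X$ is a weak equivalence. The comparison map is the composite $\widehat Q^{(1)}\to\widehat Q\to X$, and \eqref{eq:reweight} applies again.

(3) This holds for $A$ and $A\oplus M[m]$ by (1). It passes to the pullbacks \eqref{eq:small} by (2), since $U$ preserves pullbacks.
\end{proof}

\subsection{Proof of the main theorem}

For a curved Lie algebra $\g$ and $C\in\Art_\Lambda$, we put
\[
\Psi(\g)(C)=\MC_\bullet(\g,\widehat C)\simeq\Map_{\cLie_\Lambda}(\g_C,\g).
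\]
For $D\in\Aft_\Lambda$, let $\Spf(D)$ be the restriction of $\Map_{/A}(D,-)$ to $\Art_\Lambda$.

\begin{theorem}\label{thm:main}
Let $(\Lambda,I)$ be an admissible pair. Then $\Psi$ is an equivalence of $\infty$-categories
\[
\Psi\colon\cLie_\Lambda\rt\FMP_\Lambda .
\]
The tangent spectra of $\Psi(\g)$ are the $T\g\otimes_AM$. There are natural equivalences $\Psi(\g_D)\simeq\Spf(D)$ for $D\in\Aft_\Lambda$, and $\Psi(\g)(N)\simeq\MC_\bullet(\g,N)$ for Artinian $N$ as in Proposition \ref{prop:pullbacks}(1).
\end{theorem}
\begin{proof}
The formula for $\Psi(\g)(N)$ is Proposition \ref{prop:pullbacks}(1). It gives $\Psi(\g)(A)\simeq\ast$. By part (2) of the proposition, $\Psi(\g)$ preserves the pullbacks \eqref{eq:small}, so it is a formal moduli problem. Example \ref{ex:tangent} identifies its tangent spectra. By \eqref{eq:adjoint} and part (3),
\[
\Psi(\g_D)(C)\simeq\Map_{/A}(D,U\widehat C)\simeq\Map_{/A}(D,C).
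\]

Let $\mathbf G\subseteq\cLie_\Lambda$ be the full subcategory of those $\g$ for which
\[
\Map(\g,\h)\rt\Map(\Psi\g,\Psi\h)
\]
is an equivalence for all $\h$. Then $\Psi$ is fully faithful on $\mathbf G$. For Artinian $C$ we have $\Psi(\g_C)\simeq\Spec(C)$, so $\g_C\in\mathbf G$ by the Yoneda lemma.

Consider a filtered or simplicial diagram in $\Psi(\mathbf G)$ whose objectwise colimit $Y$ is a formal moduli problem. It is the image of a diagram $(\g_i)$ in $\mathbf G$. By Corollary \ref{cor:sifted} this diagram has a colimit $\g$, and $T\g=\colim T\g_i$. The tangent spectra of $Y$ are the colimits of those of the $\Psi(\g_i)$, because a levelwise colimit of $\Omega$-spectra that is again an $\Omega$-spectrum is a colimit of spectra. So $Y\to\Psi(\g)$ is an equivalence by (a). It follows that
\[
\Map(\g,\h)\simeq\lim\Map(\g_i,\h)\simeq\lim\Map(\Psi\g_i,\Psi\h)\simeq\Map(\Psi\g,\Psi\h).
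\]
Thus $\g\in\mathbf G$ and $Y\in\Psi(\mathbf G)$.

Objectwise filtered colimits of formal moduli problems are formal moduli problems. So by (b), applying the previous paragraph twice shows that $\Psi\colon\mathbf G\to\FMP_\Lambda$ is essentially surjective.

Finally, let $\h$ be any curved Lie algebra. Choose $\g\in\mathbf G$ and an equivalence $\Psi\g\simeq\Psi\h$. This equivalence comes from a map $\g\to\h$, which is then an equivalence on tangent complexes. By Corollary \ref{cor:sifted} it is an equivalence. Hence $\mathbf G=\cLie_\Lambda$.
\end{proof}

\section{Lie algebroids}\label{sec:algebroids}

In this section $k$ is a regular Noetherian ring of finite dimension and $A$ is a smooth $k$-algebra. By definition, the $\infty$-category of spectral Lie algebroids over $A$ is $\FMP_k$, formed with respect to the map $k\to A$. This map is usually not surjective, so Theorem \ref{thm:main} does not apply to it. It does apply to the rings
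\[
\Lambda^n=A^{\otimes_k(n+1)}
\]
with the ideal of the diagonal. These pairs are admissible because the diagonal is a regular immersion.

\subsection{Change of base}

Let $(\Lambda,I)\to(\Lambda',I')$ be a map of admissible pairs that induces the identity of $A$. Extending the operations multilinearly makes $\g'=\g\mathbin{\widehat\otimes}_\Lambda\Lambda'$ a curved Lie algebra over $\Lambda'$. Every complete algebra $X$ over $\Lambda'$ is also one over $\Lambda$, and
\[
\MC_\bullet(\g',X)=\MC_\bullet(\g,X).
\]
So on Chevalley--Eilenberg algebras, base change is left adjoint to restriction of scalars. This makes $\Lambda\mapsto\cLie_\Lambda$ a functor. Likewise $\Lambda\mapsto\FMP_\Lambda$ is a functor, by restriction along $\Art_{\Lambda'}\to\Art_\Lambda$.

\begin{lemma}\label{lem:basechange}
The equivalence $\Psi$ is natural in $\Lambda$.
\end{lemma}
\begin{proof}
The functors $U$ commute strictly with restriction of scalars. By adjunction we get, for $C\in\Art_{\Lambda'}$, a map from the completion of $C$ formed over $\Lambda$ to the one formed over $\Lambda'$. These maps are coherently compatible with composition. They induce maps $\Psi(\g)|_{\Art_{\Lambda'}}\to\Psi(\g')$. By Proposition \ref{prop:pullbacks}(1), these are equivalences on the algebras $A\oplus M[m]$, and so are equivalences by (a).
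\end{proof}

\subsection{Descent}

In characteristic zero, every Artinian $k$-algebra over $A$ admits a section, because $A$ is smooth. Descent along $\Lambda^\bullet$ is then formal. In general a smooth algebra is not formally smooth as an $\mathbb{E}_\infty$-algebra, and we use Proposition \ref{prop:pullbacks} instead.

\begin{theorem}\label{thm:algebroids}
Restriction to $\Lambda^n$-algebras, followed by the inverse of $\Psi$, is an equivalence
\[
\FMP_k\ \stackrel{\sim}{\rt}\ \lim_{[n]\in\Delta}\cLie_{\Lambda^n}.
\]
\end{theorem}
\begin{proof}
By Theorem \ref{thm:main} and Lemma \ref{lem:basechange}, we have to show that $\FMP_k\to\lim\FMP_{\Lambda^n}$ is an equivalence.

Let $\mathbf P$ be the $\infty$-topos of all functors from $\Art_k$ to spaces, and let $Z_n=\Map_{/A}(\Lambda^n,-)\in\mathbf P$. Since $A$ is flat over $k$, the simplicial object $Z_\bullet$ is the \v{C}ech nerve of $Z_0\to\ast$. Its realization $S$ is the subobject of $\ast$ supported on those $C$ for which $C\to A$ has a section.

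A map from $\Lambda^n$ to a pullback \eqref{eq:small} makes it a pullback of the same form over $\Lambda^n$. Hence $\Art_{\Lambda^n}$ is the $\infty$-category of elements of $Z_n$. So $\mathbf P_{/Z_n}$ is the $\infty$-category of functors on $\Art_{\Lambda^n}$, and $\lim\FMP_{\Lambda^n}$ is a full subcategory of $\lim\mathbf P_{/Z_n}\simeq\mathbf P_{/S}$.

The restriction $j^*\colon\mathbf P\to\mathbf P_{/S}$ has a fully faithful right adjoint $j_*$. The product $\Spec(C)\times Z_n$ corresponds to the functor $\Spf(C\otimes_k\Lambda^n)$ on $\Art_{\Lambda^n}$, and $C\otimes_k\Lambda^n$ lies in $\Aft_{\Lambda^n}$. Let $Y_\bullet\in\lim\FMP_{\Lambda^n}$ and write $Y_n=\Psi(\g_n)$. By Theorem \ref{thm:main},
\[
(j_*Y_\bullet)(C)\simeq\Tot\Map\big(\Spf(C\otimes_k\Lambda^n),Y_n\big)
\simeq\Tot\MC_\bullet\big(\g_n,\widehat{C\otimes_k\Lambda^n}\big).
\]
The functor $-\otimes_k\Lambda^n$ sends \eqref{eq:small} to a pullback along maps that are surjective on $H^0$. By Proposition \ref{prop:pullbacks}(2), the functor $j_*Y_\bullet$ therefore preserves these pullbacks. Since $A$ lies in the support of $S$, its value on $A$ is $Y_0(A)\simeq\ast$. So $j_*Y_\bullet$ is a formal moduli problem.

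Thus $j^*$ and $j_*$ restrict to an adjunction between $\FMP_k$ and $\lim\FMP_{\Lambda^n}$, whose counit is an equivalence. The unit $Y\to j_*j^*Y$ is an equivalence on the support of $S$, which contains all the $A\oplus M[m]$. By (a) it is an equivalence.
\end{proof}

\begin{remark}
For $n=0$ the ideal is zero, so $\g_0$ is an uncurved algebra over $A$. Its underlying complex is the tangent complex of the formal leaf space. In characteristic zero this is the shifted homotopy kernel of the anchor, which is also the starting point of the construction in \cite{CCN21}. The curvature on the de Rham side corresponds here to the constant terms of the $\infty$-morphisms that glue the $\g_n$.
\end{remark}

It follows that spectral Lie algebroids are complexes with algebraic structure, as their animated counterparts are by \cite{BMN25}.

\begin{corollary}
The tangent complex functor $\FMP_k\to\Mod_A$ is monadic, and preserves filtered colimits and geometric realizations.
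\end{corollary}
\begin{proof}
Base change of curved Lie algebras commutes with $T$. By Corollary \ref{cor:sifted} it preserves these colimits, so in $\lim\cLie_{\Lambda^n}$ they are computed termwise and preserved by $T$. The $\infty$-category $\FMP_k$ is presentable, and the tangent complex functor is conservative and preserves limits. The Barr--Beck--Lurie theorem \cite[Theorem 4.7.3.5]{Lur17} applies.
\end{proof}

\section{Examples and applications}\label{sec:applications}

We finish by spelling out the main theorem for a complete local Noetherian ring $(\Lambda,\mathfrak m)$ with residue field $k$. Together, the three corollaries below give Theorem \ref{intro:local}.

\subsection{Minimal models}

A curved Lie algebra is \emph{minimal} if $\ell_1\equiv0$ modulo $\mathfrak m$.

\begin{corollary}
Every formal moduli problem over $\Lambda$ is equivalent to $\Psi(\g)$ for a minimal $\g$, which is unique up to $\infty$-isomorphism.
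\end{corollary}
\begin{proof}
For existence, take the cohomology of the tangent complex for $T\g$ in Proposition \ref{prop:recognition}. An equivalence between minimal algebras is represented by an $\infty$-morphism, which induces an isomorphism of tangent complexes. By \eqref{eq:gr}, the corresponding map of Chevalley--Eilenberg algebras is an isomorphism on each $\Gr^n$. So it is a trivial fibration with zero kernel, and the section provided by Lemma \ref{lem:cofibrant} is an inverse.
\end{proof}

\subsection{The Maurer--Cartan equation}

\begin{corollary}\label{cor:equation}
Let $Y=\Psi(\g)$, and let $C$ be an ordinary Artinian local $\Lambda$-algebra with residue field $k$. Then $Y(C)\simeq\MC_\bullet(\g,C)$. The vertices of this Kan complex are the $x\in\g^0\otimes_\Lambda\mathfrak m_C$ such that
\[
\theta+\sum_{r\geq1}\ell_r(x,\dots,x)=0 .
\]
\end{corollary}
\begin{proof}
With its $\mathfrak m_C$-adic filtration, $C$ is a complete algebra as in Proposition \ref{prop:pullbacks}(1). A graded map $V\to\mathfrak m_C$ is an element $x$ as in the statement. Only $\E(r)^0=\mathbb Z[\Sigma_r]$ acts nontrivially on $C$. So the induced algebra map kills $dV$ exactly when the displayed equation holds.
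\end{proof}

No factorials appear, because the operations $\ell_r$ are not required to be symmetric.

\begin{corollary}\label{cor:uncurved}
A curved Lie algebra $\g$ is $\infty$-isomorphic to one with zero curvature if and only if $\lim_n\Psi(\g)(\Lambda/\mathfrak m^n)$ is not empty.
\end{corollary}
\begin{proof}
The maps $\Lambda/\mathfrak m^{n+1}\to\Lambda/\mathfrak m^n$ are fibrations of complete algebras. By Lemma \ref{lem:cofibrant} they induce Kan fibrations of Maurer--Cartan spaces. So the limit is $\MC_\bullet(\g,\Lambda)$. If the curvature vanishes, zero is a vertex of it. Conversely, let $x\colon C^*(\g)\to\Lambda$ be a vertex. The substitution $v\mapsto v-x(v)$ is a filtered automorphism of $\Free(V)$. In the new generators the differential has no constant term, since $x\circ d=0$.
\end{proof}

\begin{example}
Let $Z$ be a smooth proper variety over a perfect field $k$ of characteristic $p$. Its flat deformations over Artinian $\mathbb{E}_\infty$-algebras form a formal moduli problem over $W(k)$ \cite[Section 19.4]{Lur18}. Over ordinary rings these are the usual deformations. So $Z$ determines a minimal curved Lie algebra $\g_Z$ over $W(k)$, up to $\infty$-isomorphism, and $\g_Z^0$ is free of rank $\dim H^1(Z,T_Z)$.

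By minimality, the equation of Corollary \ref{cor:equation} over $W_2(k)$ reads $\theta\equiv0$ modulo $p^2$. Thus the reduction of $\theta/p$ is the obstruction to lifting $Z$ to $W_2(k)$. By Corollary \ref{cor:uncurved}, the curvature can be removed exactly when $Z$ has a formal lift to $W(k)$. The same equation, solved over the Artinian quotients of a ramified extension of $W(k)$, describes the formal lifts over that extension.
\end{example}

\end{document}
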